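\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}{\operatorname{av}}

\title{Hall Magnetohydrodynamics in a Thin Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

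\begin{document}

\begin{abstract}
A viscous, resistive fluid with Hall effect fills a thin layer between two insulators. We prove that the three dimensional Hall-MHD equations have global smooth solutions for magnetic fields of any strength and any smooth profile, provided the layer is thin enough. As the thickness vanishes, the normal component of the field obeys the critical surface quasigeostrophic equation. The same limit holds for weak solutions, and those that start close in energy to a smooth current sheet become smooth after a short time.
\end{abstract}

\maketitle

\section{Introduction}

The Hall effect, the deflection of a current by a magnetic field, makes the induction equation of a conductor quasilinear. The field is carried by the electrons, whose velocity relative to the ions is proportional to the curl of the field. The effect does no work, but it moves magnetic energy between scales. It is important in magnetic reconnection and in the crusts of neutron stars, where it has been proposed as the driver of a cascade that accelerates Ohmic decay \cite{GR}.

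The viscous, resistive Hall-MHD equations have global weak solutions \cite{ADFL}, local smooth solutions, and global smooth solutions for small data \cite{CDL,DT}. Global regularity for large data is open even for solutions that depend on only two space variables. For these, partial regularity \cite{CW} and eventual regularity \cite{JS} are known. The classes of large global solutions we are aware of in three dimensions are axisymmetric with azimuthal field \cite{FHN}, or have a small magnetic field \cite{BF}, or come from data for which the nonlinear terms nearly cancel \cite{LYZ,Z}.

The classical large data theorem without symmetry for the Navier-Stokes equations is that of Raugel and Sell on thin domains \cite{RS} (see also \cite{TZ}, and \cite{X} for ideal MHD). This paper addresses the thin domain problem for Hall-MHD, for which we know of no previous result. Neither of the two mechanisms used for the Navier-Stokes equations is available. Between no-slip walls, thinness lowers the Reynolds number, but the ratio of the Hall term to the Ohmic term is the field strength at every length scale. With periodic or free boundary conditions one perturbs from the two dimensional problem, which here is itself open. We show that global regularity nevertheless holds when the layer is surrounded by an insulator. The limit equation is then not two dimensional Hall-MHD, but the critical surface quasigeostrophic equation (SQG), and the Hall term becomes its transport term.

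The SQG equation is a model of geophysical fronts and of singularity formation \cite{CMT}. It has global weak solutions \cite{Re,Ma}, and with critical dissipation it has global smooth solutions for data of any size \cite{KNV,CV}. The square root of the Laplacian governs the linear decay of eddy currents in thin sheets \cite{Pr}, and it appears for a similar reason in electroconvection \cite{CEIV}. The closest result to ours is in \cite{ACIL}, where critical SQG is derived from two dimensional Darcy electroconvection in a strong imposed magnetic field, and global regularity is obtained for data that are small in $L^\infty$. In the present work the system is three dimensional, the field is generated by the currents, and its size is unrestricted.

We turn to the equations. Points of $\TT^2\times\RR$, with $\TT=\RR/2\pi\mathbb Z$, are written $(x,z)$. The fluid occupies
\[
\Omega=\TT^2\times(-\eps,\eps),\qquad 0<\eps\le1.
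\]
The velocity $u$, the pressure $p$, the magnetic field $B$ and the current $J=\na\times B$ satisfy in $\Omega$
\begin{align}
&\pa_tu+u\cdot\na u+\na p-\nu\Delta u=J\times B,\qquad \na\cdot u=0,\label{mom}\\
&\pa_tB+\na\times\big(J+(J-u)\times B\big)=0.\label{ind}
\end{align}
The viscosity $\nu>0$ is fixed, and the resistivity and the Hall coefficient are set to one. The walls are rigid and the exterior is insulating:
\begin{equation}\label{bc}
u|_{z=\pm\eps}=0,\qquad B\in H^1(\TT^2\times\RR),\qquad \na\cdot B=0,\qquad J=0\ \text{ for }|z|>\eps.
\end{equation}
We write $F=(F^h,F^3)$ for the horizontal and vertical parts of a vector, $a^\perp=(-a_2,a_1)$, $\Lambda=(-\Delta_x)^{1/2}$ and $R=\na_x\Lambda^{-1}$.

The limit can be seen formally as follows. The current integrated across the layer is divergence-free and has mean zero. Thus there is a unique $\theta=\Theta[B]$ of mean zero such that
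\begin{equation}\label{Theta}
R^\perp\theta=-\frac12\int_{-\eps}^{\eps}J^h\,dz.
\end{equation}
Conversely, we denote by $\cB[\theta]$ the field of the uniform current $J=-\eps^{-1}(R^\perp\theta,0)$ in $\Omega$, and we call it a current sheet. Its vertical component in $\Omega$ is $\theta+O(\eps)$. If we insert $B=\cB[\theta]$ and $u=0$ in the vertical component of \eqref{ind}, and use the time $s=t/\eps$, we obtain to leading order
\begin{equation}\label{sqg}
\pa_s\theta+R^\perp\theta\cdot\na_x\theta+\Lambda\theta=0.
\end{equation}

Our main result is global regularity, together with the justification of \eqref{sqg} for all time. Leray-Hopf solutions are defined in Section \ref{sec:stab}.

\begin{thm}\label{main}
For every $M>0$ there exist $\eps_0>0$ and $C>0$, depending only on $M$ and $\nu$, with the following property. Let $\eps\le\eps_0$. Let $u_0,B_0$ be divergence-free, smooth in $\overline\Omega$, satisfy \eqref{bc}, and obey
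\begin{equation}\label{data}
\big|\pa_x^\alpha(\eps\pa_z)^l(\eps u_0,B_0)\big|\le M\quad\text{in }\Omega,\qquad |\alpha|\le6,\quad l\le2.
\end{equation}
Then \eqref{mom}--\eqref{bc} has exactly one Leray-Hopf solution with these data. It is smooth in $\overline\Omega\times(0,\infty)$, and $\eps|u|+|B|\le C$. If $\theta$ is the smooth solution of \eqref{sqg} with initial data $\Theta[B_0]$, then for all $t\ge0$
\begin{equation}\label{rate}
\|B^3(t)-\theta(t/\eps)\|_{L^\infty(\Omega)}+\|B(t)-\cB[\theta(t/\eps)]\|_{L^2(\TT^2\times\RR)}\le C\eps^{1/2}.
\end{equation}
\end{thm}

Condition \eqref{data} allows arbitrary profiles in the variables $(x,z/\eps)$. The Hall parameter $|B_0|$ and the Reynolds number $\eps|u_0|/\nu$ based on the thickness may both be as large as we wish, and the Hall term survives in the limit. The theorem does not decide regularity for all data in a fixed domain: $\eps_0$ depends on $M$, and it is very small when $M$ is large.

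The other two results concern weak solutions. The first requires only a bound on the energy.

\begin{thm}\label{weaklim}
Let $(u^\eps,B^\eps)$ be Leray-Hopf solutions whose initial data are bounded in $L^2$ as $\eps\to0$. Along a subsequence, $\theta^\eps(s)=\Theta[B^\eps(\eps s)]$ converges weakly in $L^2(0,\infty;L^2)$ and strongly in $L^2_{loc}([0,\infty);H^{-1/2})$ to a solution of \eqref{sqg} in the sense of distributions.
\end{thm}

\begin{thm}\label{weakreg}
For all $M,\tau>0$ there exist $\delta,\eps_0,C>0$, depending only on $M,\tau,\nu$, with the following property. Let $\eps\le\eps_0$, and let $\theta$ be a smooth solution of \eqref{sqg} with mean zero and $\|\theta_0\|_{H^5}\le M$. Then every Leray-Hopf solution with
\[
d=\|u_0\|_{L^2}+\|B_0-\cB[\theta_0]\|_{L^2}\le\delta
\]
is smooth in $\overline\Omega\times(\tau\eps,\infty)$, and for all $t\ge0$
\begin{equation}\label{weakrate}
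\|u(t)\|_{L^2}+\|B(t)-\cB[\theta(t/\eps)]\|_{L^2}\le C(d+\eps).
\end{equation}
\end{thm}

In Theorem \ref{weakreg} the perturbation is small only in the energy norm, which is supercritical by three halves of a derivative, and $\delta$ does not depend on $\eps$. The perturbation may be rough and of size $\delta\eps^{-1/2}$ throughout the layer. The three theorems also hold for electron MHD, that is, for \eqref{ind} with $u=0$. It suffices to delete the velocity from the proofs.

The proofs use three cancellations. The map $J\mapsto J\times B$ is antisymmetric, so the principal part of the linearized operator is coercive whatever the size of $B$. This, followed by commutator estimates, is the basis of the local theory in \cite{CDL} and of the inversion of the magnetic Darcy law in \cite{ACIL}. Next, the interaction of a perturbation with the large current of the sheet is the integral of a Maxwell stress over the whole space, insulator included, and is therefore of lower order. Finally, every leading nonlinear term contains a vertical component, and vertical components are controlled by the energy. The general strategy of perturbing a slowly varying solution is familiar from \cite{CG}. For Theorem \ref{weakreg} we repeatedly correct the low frequencies of a smooth solution until it coincides with the weak one. Synchronization through low modes is the principle of data assimilation \cite{AOT}. Regularity was derived from weak-strong uniqueness in \cite{ABP}, and from smooth corrections and relative energy, for a stationary problem, in \cite{LY}.

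Section \ref{sec:field} contains the estimates of the field in terms of the current and the bounds for the nonlinear terms. Section \ref{sec:stab} treats the stability of current sheets. Theorems \ref{main}, \ref{weaklim} and \ref{weakreg} are proved in Sections \ref{sec:glob}, \ref{sec:lim} and \ref{sec:reg}. The linear theory (Proposition \ref{linear}) and the smoothness of strong solutions (Proposition \ref{smooth}) are proved in Appendices \ref{A1} and \ref{A2}.

\section{The Magnetic Field in Terms of the Current}\label{sec:field}

Constants may depend on $\nu$ and on Sobolev indices. They do not depend on $\eps$, except in Appendix \ref{A2}. Integrals without a domain are over $\TT^2\times\RR$, and $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and the scalar product of $L^2(\TT^2\times\RR)$. From now on, the spaces $L^p$ and $H^m$ without a domain are those of $\TT^2$.

Let $V_B$ be the space of fields $B$ that satisfy \eqref{bc}. Let $V_u$ be the space of divergence-free fields in $H^1_0(\Omega)$, extended by zero. Note that $V_u\subset V_B$ and that $\|\na B\|=\|\na\times B\|$ in $V_B$. We set $\cV=V_u\times V_B$, and we let $\cH$ be the closure of $\cV$ in the norm $\|\cdot\|$. We use the variables
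\[
s=t/\eps,\qquad U=\eps u,\qquad K=\eps\na\times B,\qquad W=(U,B).
\]
The weak form of \eqref{mom}--\eqref{bc} is
\begin{equation}\label{eq}
\cF(W):=\pa_sW+\cA W+\cN(W,W)=0,
\end{equation}
where, for $W'=(U',B')$ and a test function $\Phi=(\varphi,\psi)$ in $\cV$,
\begin{align}
\langle\cA W,\Phi\rangle&=\eps\nu\int_\Omega\na U:\na\varphi+\int_\Omega K\cdot(\na\times\psi),\notag\\
\langle\cN(W,W'),\Phi\rangle&=\int_\Omega(U\cdot\na U'-\eps K\times B')\cdot\varphi+\int_\Omega\big((K-U)\times B'\big)\cdot(\na\times\psi).\label{N}
\end{align}
Equation \eqref{ind} is recovered by taking for $\psi$ the Leray projection of a field in $C_c^\infty(\Omega)$. We give $\cV$ the norm
\[
[W]^2=\langle\cA W,W\rangle=\eps\nu\|\na U\|^2+\eps\|\na B\|^2,
\]
and we denote by $\|\cdot\|_*$ the dual norm. We abbreviate $[U]=[(U,0)]$ and $[B]=[(0,B)]$. A subscript $m$, as in $\|W\|_m$, $[W]_m$ or $\|f\|_{*,m}$, means that $(1-\Delta_x)^{m/2}$ is applied before taking the norm. The space $\cV_m$ consists of the $W\in\cV$ with $[W]_m<\infty$.

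\begin{prop}\label{thin}
For $W=(U,B)\in\cV$ and $m\ge0$,
\begin{align}
\sup_z\|W(\cdot,z)\|_{H^m}+\|W\|_{m+1/2}&\le C[W]_m,\label{trace}\\
\sup_z\|W(\cdot,z)\|_{L^2}^2&\le C\eps^{-1/2}\|W\|\,[W],\label{agmon}\\
\sup_z\|(U^3,B^3)(\cdot,z)\|_{H^m}&\le C\|W\|_{m+1/2}.\label{vert}
\end{align}
\end{prop}

\begin{proof}
It is enough to consider $B\in V_B$. We take Fourier series in $x$. For $k\ne0$, the equation $-\Delta B=\na\times J$ gives
\[
|\widehat B(k,z)|\le\int_{-\eps}^\eps e^{-|k||z-z'|}|\widehat J(k,z')|\,dz'.
\]
Therefore $\|\widehat B(k,\cdot)\|_{L^\infty(\RR)}$ and $|k|^{1/2}\|\widehat B(k,\cdot)\|_{L^2(\RR)}$ are both at most
\[
\|\widehat J(k,\cdot)\|_{L^1(\RR)}\le(2\eps)^{1/2}\|\widehat J(k,\cdot)\|_{L^2(\RR)}.
\]
For $k=0$ we have $|\pa_z\widehat B|=|\widehat J|$, so $\widehat B(0,z)$ vanishes for $|z|\ge\eps$ and is bounded by $\|\widehat J(0,\cdot)\|_{L^1(\RR)}$. Summing in $k$ gives \eqref{trace}. The other two bounds follow from $\|f\|_{L^\infty(\RR)}^2\le2\|f\|_{L^2(\RR)}\|f'\|_{L^2(\RR)}$. For \eqref{vert} we also use $\pa_z\widehat B^3=-ik\cdot\widehat B^h$.
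\end{proof}

Current sheets are explicit. Let $\mu$ be the Fourier multiplier in $x$ with symbol
\[
\mu(k,z)=\frac1{2\eps}\int_{-\eps}^\eps e^{-|k||z-z'|}\,dz'.
\]
It satisfies $(|k|^2-\pa_z^2)\mu=\eps^{-1}|k|\mathbf 1_{|z|<\eps}$ and
\begin{equation}\label{mu}
0\le1-\mu(k,z)\le\min\{1,2\eps|k|\}\quad\text{for }|z|\le\eps.
\end{equation}
For $\theta$ of mean zero we have
\begin{equation}\label{sheet}
\cB[\theta]=\na\times(A,0),\qquad A=-\na_x^\perp\Lambda^{-2}\mu\theta,\qquad \cB[\theta]^3=\mu\theta,\qquad [\cB[\theta]]_m^2=2\|\theta\|_{H^m}^2.
\end{equation}
An integration by parts gives
\begin{equation}\label{sheeten}
(\cB[\theta],\cB[\chi])=\frac1\eps\int_\Omega(\mu\theta)\,\Lambda^{-1}\chi.
\end{equation}
Every element of $\cV$ is the sum of a current sheet and a remainder with little energy.

\begin{prop}\label{split}
Let $W=(U,B)\in\cV_m$, $\theta=\Theta[B]$ and $w=W-(0,\cB[\theta])$. Then
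\[
\|\theta\|_{H^m}+[w]_m+\eps^{-1/2}\|w\|_m+\eps^{-1}\|w\|_{*,m}\le C[W]_m.
\]
\end{prop}

\begin{proof}
The current $J$ is divergence-free in the whole space and supported in $\overline\Omega$, so the integral in \eqref{Theta} is divergence-free. It has mean zero because $\widehat B(0,\pm\eps)=0$. Thus $\Theta[B]$ is well defined, and the first two terms are bounded by the Cauchy-Schwarz inequality and \eqref{sheet}. Let
\[
\beta(x,z)=-\int_{-\eps}^z\big(J^h+\eps^{-1}R^\perp\theta\big)^\perp dz'\quad\text{in }\Omega.
\]
This function vanishes on both walls, and we extend it by zero. It obeys $\sup_z\|\beta\|_{H^m}\le C[B]_m$. The curl of $B-\cB[\theta]-(\beta,0)$ is vertical, divergence-free and supported in $\overline\Omega$, so it is zero. Hence
\[
(w,\Phi)=\int_\Omega\big(U\cdot\varphi+\beta\cdot\psi^h\big)\quad\text{for all }\Phi\in\cV.
\]
The last two bounds follow from this identity and \eqref{trace}.
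\end{proof}

\begin{prop}\label{bilinear}
Let $a,b,c\ge0$ with $a+b+c>1$, and let $m\ge2$. Then
\begin{align}
|\langle\cN(W,W'),\Phi\rangle|&\le C[W]_a[W']_b[\Phi]_c,\label{tri}\\
\|\cN(W,W')\|_{*,m}&\le C[W]_m[W']_m,\label{alg}\\
\|\cN(W,W')\|_{*,2}&\le C\big(\|W\|_3[W']_3+[W]_3\|W'\|_3+\eps[W]_3[W']_3\big).\label{null}
\end{align}
The Lorentz term $\eps K\times B'$ satisfies \eqref{tri} and \eqref{alg} with an additional factor $\eps^2$.
\end{prop}

\begin{proof}
We write $\av_m(F)^2=\eps^{-1}\int_{-\eps}^\eps\|F(\cdot,z)\|_{H^m}^2dz$. By \eqref{trace},
\[
\av_m(\eps\na W)+\av_m(W)+\sup_z\|W\|_{H^m}\le C[W]_m.
\]
Each term of \eqref{N} has the form $\eps^{-1}\int_\Omega F_1F_2F_3$, multiplied by $\eps^2$ in the case of the Lorentz term. The three factors are components of $W$, $W'$ and $\Phi$, or of their gradients multiplied by $\eps$, and at least one of them is not differentiated. We take the supremum in $z$ of that factor and the averages of the other two. The product laws in $H^m(\TT^2)$ then give \eqref{tri} and \eqref{alg}.

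For \eqref{null} we separate horizontal and vertical components. The term $U^h\cdot\na_xU'$ contributes $C\eps[W]_2[W']_3$. By \eqref{vert}, the term $U^3\pa_zU'$ contributes $C\|W\|_3[W']_2$. With $F=K-U$ we have
\begin{equation}\label{cross}
F\times B'=\big(F^3(B'^h)^\perp-B'^3(F^h)^\perp,\ (F^h)^\perp\cdot B'^h\big).
\end{equation}
Because $F^3=\eps\na_x^\perp\cdot B^h-U^3$, we obtain from \eqref{trace} and \eqref{vert}
\[
\sup_z\|F^3\|_{H^2}\le C(\eps[W]_3+\|W\|_3),\qquad \sup_z\|B'^3\|_{H^2}\le C\|W'\|_3.
\]
This bounds the contribution of the horizontal part of \eqref{cross}. The vertical part is multiplied by $\na_x^\perp\cdot\psi^h$. After an integration by parts in $x$, it contributes $C\eps\av_3(F)\sup_z\|B'\|_{H^3}\le C\eps[W]_3[W']_3$.
\end{proof}

The only deep result we use is the following theorem of Kiselev, Nazarov and Volberg \cite{KNV}. For smooth periodic data, \eqref{sqg} has a unique global smooth solution, and
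\begin{equation}\label{knv}
\|\na_x\theta(s)\|_{L^\infty}\le C\|\na_x\theta_0\|_{L^\infty}\exp\exp\big(C\|\theta_0\|_{L^\infty}\big)\quad\text{for all }s\ge0.
\end{equation}
The associated current sheet is an approximate solution of \eqref{eq}.

\begin{prop}\label{approx}
Let $\theta$ be a smooth solution of \eqref{sqg} with mean zero and $\|\theta_0\|_{H^5}\le M$. Let $S=(0,\cB[\theta])$ and $r=\cF(S)$. With $C$ depending on $M$,
\begin{equation}\label{Sbound}
\|\theta\|_{H^5}+[S]_5+[\pa_sS]_4\le Ce^{-s/2},\qquad \|r\|_{*,3}+\|\pa_sr\|_{*,3}\le C\eps e^{-s/2}.
\end{equation}
Moreover, $|\langle r,(\varphi,0)\rangle|\le C\eps^2e^{-s/2}[\varphi]$.
\end{prop}

\begin{proof}
We have $\|\theta(s)\|_{L^2}\le Me^{-s}$. The usual commutator estimate, the boundedness of $R$ in $L^4$, the embedding $H^{1/2}\subset L^4$, the bound \eqref{knv} and interpolation give
\[
\begin{aligned}
\frac12\frac d{ds}\|\Lambda^5\theta\|_{L^2}^2+\|\Lambda^{11/2}\theta\|_{L^2}^2
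&\le C\|\na_x\theta\|_{L^4}\|\Lambda^5\theta\|_{L^4}\|\Lambda^5\theta\|_{L^2}\\
&\le\frac12\|\Lambda^{11/2}\theta\|_{L^2}^2+C\|\theta\|_{L^2}^2.
\end{aligned}
\]
Using also the equation, we obtain
\begin{equation}\label{thetabound}
\|\theta\|_{H^5}+\|\pa_s\theta\|_{H^4}+\|\pa_s^2\theta\|_{H^3}\le Ce^{-s/2},
\end{equation}
and the bounds for $S$ follow from \eqref{sheet}. Let $v=R^\perp\theta$, so that $K=-(v,0)$ in $\Omega$. By \eqref{sheet} and \eqref{cross},
\begin{equation}\label{res}
\begin{aligned}
\langle r,\Phi\rangle={}&\eps\int_\Omega\big((v,0)\times\cB[\theta]\big)\cdot\varphi+\int_\Omega\na_x^\perp\big(v^\perp\cdot\cB[\theta]^h\big)\cdot\psi^h\\
&+\int_\Omega\big(-\na_x^\perp\Lambda^{-2}\mu\pa_s\theta-v+(\mu\theta)v^\perp\big)\cdot(\na\times\psi)^h.
\end{aligned}
\end{equation}
By \eqref{trace}, the first term is $O(\eps^2)$ and the second is $O(\eps)$ in the norm $\|\cdot\|_{*,3}$. If we replace $\mu$ by $1$ in the third term, the bracket becomes a field $G$ independent of $z$, with
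\[
\na_x^\perp\cdot G=\pa_s\theta+\Lambda\theta+v\cdot\na_x\theta=0.
\]
The field $\int_{-\eps}^\eps(\na\times\psi)^hdz$ is divergence-free and has mean zero, so it is orthogonal to $G$. Thus the bracket may be replaced by $-\na_x^\perp\Lambda^{-2}(\mu-1)\pa_s\theta+((\mu-1)\theta)v^\perp$, which is $O(\eps)$ in $H^3$ by \eqref{mu}. These estimates involve only $\|\theta\|_{H^4}$ and $\|\pa_s\theta\|_{H^3}$. By \eqref{thetabound}, they carry a factor $e^{-s/2}$ and they apply to the time derivative of \eqref{res} as well.
\end{proof}

\section{Stability of Current Sheets}\label{sec:stab}

We define the linearized operator at $Z$ by $\cL_Zw=\cA w+\cN(Z,w)+\cN(w,Z)$, so that
\begin{equation}\label{expand}
\cF(Z+w)=\cF(Z)+\pa_sw+\cL_Zw+\cN(w,w).
\end{equation}
For $w=(U,b)$ and a weight $1\le\lambda\le\eps^{-2}$ we set
\[
w^\lambda=(\lambda U,b),\qquad \cE_\lambda(w)=\lambda\|U\|^2+\|b\|^2,\qquad \cD_\lambda(w)=\lambda[U]^2+[b]^2.
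\]
We are interested in the inequality
\begin{equation}\label{coer}
\langle\cL_Zw,w^\lambda\rangle\ge\frac12\cD_\lambda(w)-\gamma\,\cE_\lambda(w)\quad\text{for all }w\in\cV,
\end{equation}
with $\gamma\ge0$. By \eqref{tri}, the nonlinear terms have the same order as the dissipation. The point of the next proposition is that \eqref{coer} holds uniformly in $\eps$ near current sheets of any size.

\begin{prop}\label{coercive}
Let $Z\in\cV_2$ and $1\le\lambda\le\eps^{-2}$.
\begin{enumerate}
\item We have $|\langle\cL_Zw,y^\lambda\rangle|\le C(1+[Z]_2)\cD_\lambda(w)^{1/2}\cD_\lambda(y)^{1/2}$ for $w,y\in\cV$.
\item If $\lambda=1$, then \eqref{coer} holds with $\gamma=C\eps^{-1}[Z]_2^4$.
\item There exist $c_0,C_0>0$, depending only on $\nu$, such that if
\[
Z=(0,\cB[\theta])+Z'+Z'',\qquad [Z'']_2\le c_0,\qquad \lambda\ge C_0[Z]_2^2,
\]
then \eqref{coer} holds with $\gamma=C\big(\|\theta\|_{H^3}+\eps^{-1}[Z']_2^4\big)$.
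\end{enumerate}
\end{prop}

\begin{proof}
We apply \eqref{tri} term by term. The magnetic part of $w$ meets the velocity part of $y^\lambda$ only in the Lorentz term, where the weight is offset by $\lambda\eps^2\le1$. This proves (1).

Let $Z=(\overline U,\overline B)$, $\overline K=\eps\na\times\overline B$ and $j=\na\times b$. Because $(j\times\overline B)\cdot j=0$ and $\int(\overline U\cdot\na U)\cdot U=0$, we have
\[
\langle\cL_Zw,w^\lambda\rangle=\cD_\lambda(w)+I+T(Z),
\]
where
\[
\begin{aligned}
I&=(1-\lambda\eps^2)\int_\Omega(j\times\overline B)\cdot U-\lambda\eps\int_\Omega(\overline K\times b)\cdot U,\\
T(Z)&=\lambda\int_\Omega(U\cdot\na\overline U)\cdot U+\int_\Omega\big((\overline K-\overline U)\times b\big)\cdot j.
\end{aligned}
\]
Let $\rho^2=\lambda\sup_z\|U\|_{L^2}^2+\sup_z\|b\|_{L^2}^2$. Estimating as in the proof of \eqref{tri}, we obtain
\begin{equation}\label{IT}
|I|\le C\lambda^{-1/2}[Z]_2\,\rho\,\cD_\lambda^{1/2},\qquad |T(Z)|\le C[Z]_2\,\rho\,\cD_\lambda^{1/2}.
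\end{equation}
By \eqref{trace} and \eqref{agmon},
\begin{equation}\label{rho}
\rho\le C\cD_\lambda^{1/2},\qquad \rho\le C\eps^{-1/4}\cE_\lambda^{1/4}\cD_\lambda^{1/4}.
\end{equation}
The second inequality and Young's inequality give (2).

For (3) we use that $T$ is linear in $Z$. The first inequality in \eqref{rho} gives $|I|+|T(Z'')|\le\frac14\cD_\lambda$ if $c_0$ is small and $C_0$ is large. The second gives $|T(Z')|\le\frac14\cD_\lambda+C\eps^{-1}[Z']_2^4\cE_\lambda$. For the sheet we have $\overline K=-(v,0)$ in $\Omega$, with $v=R^\perp\theta$. As $j$ vanishes outside $\Omega$, we may extend the integral to the whole space, keeping $v$ independent of $z$. From $j\times b=\na\cdot(b\otimes b)-\frac12\na|b|^2$ and $\na_x\cdot v=0$ we obtain
\begin{equation}\label{maxwell}
T\big((0,\cB[\theta])\big)=\int(v,0)\cdot(j\times b)=-\int b^h\otimes b^h:\na_xv.
\end{equation}
This is bounded by $C\|\theta\|_{H^3}\|b\|^2$, which proves (3).
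\end{proof}

We solve the equations with one time derivative, measured on a time scale $\kappa\in(0,1]$. On an interval $(0,s_*)$, with $s_*\le\infty$, we define
\[
\|w\|_{X_m}^2=\int_0^{s_*}\big([w]_m^2+\kappa^2[\pa_sw]_m^2\big)ds,\qquad
\|f\|_{Y_m}^2=\int_0^{s_*}\big(\|f\|_{*,m}^2+\kappa^2\|\pa_sf\|_{*,m}^2\big)ds.
\]
If $w(0)=0$, then
\begin{equation}\label{sup}
\kappa\sup_s[w]_m^2\le2\Big(\int_0^{s_*}[w]_m^2\,ds\Big)^{1/2}\Big(\int_0^{s_*}[\kappa\pa_sw]_m^2\,ds\Big)^{1/2}\le\|w\|_{X_m}^2.
\end{equation}

\begin{prop}\label{linear}
Let $m\ge2$ be an integer. Assume that $Z(s)$ satisfies \eqref{coer} with a constant $\lambda\le L$ and a function $\gamma(s)$, and that
\begin{equation}\label{adm}
\sup_s[Z]_m+\kappa\int_0^{s_*}[\pa_sZ]_m^2\,ds+\int_0^{s_*}\gamma\,ds\le L.
\end{equation}
Let $f\in Y_m$, with $f(0)\in\cH$ and $\|f(0)\|_m<\infty$. Then the problem
\[
\pa_sw+\cL_Zw=f,\qquad w(0)=0,
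\]
has a unique solution in $X_m$. With $C$ depending only on $L$, $m$ and $\nu$,
\[
\sup_s\big(\|w\|_m+\kappa\|\pa_sw\|_m\big)+\|w\|_{X_m}\le C\big(\|f\|_{Y_m}+\kappa\|f(0)\|_m\big).
\]
\end{prop}

We defer the proof to Appendix \ref{A1}.

\begin{prop}\label{nonlinear}
Let $Z$ be as in Proposition \ref{linear} with $m=2$. There exist $c_1,C>0$, depending only on $L$ and $\nu$, such that if $f(0)=0$ and $\|f\|_{Y_2}\le c_1\kappa^{1/2}$, then
\[
\pa_sw+\cL_Zw+\cN(w,w)=f,\qquad w(0)=0,
\]
has a solution with $\sup_s\|w\|_2+\|w\|_{X_2}\le C\|f\|_{Y_2}$. Its restriction to an interval $[0,\sigma]$ depends only on the restriction of $f$ to that interval.
\end{prop}

\begin{proof}
If $w,y\in X_2$ vanish at $s=0$, then so does $\cN(w,y)$. By \eqref{alg} and \eqref{sup},
\[
\|\cN(w,y)\|_{Y_2}\le C\kappa^{-1/2}\|w\|_{X_2}\|y\|_{X_2}.
\]
Consider the map that sends $w$ to the solution of the linear problem with force $f-\cN(w,w)$. If $c_1$ is small, it is a contraction of a ball of radius $C\|f\|_{Y_2}$ in $\{w\in X_2:w(0)=0\}$. The last assertion holds for each iterate starting from zero, and hence for the limit.
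\end{proof}

Solutions in this class are smooth, as we show in Appendix \ref{A2}.

\begin{prop}\label{smooth}
If $W\in H^1_{loc}(I;\cV_2)$ solves \eqref{eq} on an open interval $I$, then $W\in C^\infty(\overline\Omega\times I)$.
\end{prop}

We end the section with weak solutions. The physical energy corresponds to the weight $\lambda=\eps^{-2}$, for which we write $w^\sharp$, $\cE$ and $\cD$. Thus $\cE(W)=\|u\|^2+\|B\|^2$, and by \eqref{N},
\begin{equation}\label{cancel}
\langle\cN(W,W),W^\sharp\rangle=0\quad\text{for }W\in\cV_2.
\end{equation}
A \emph{Leray-Hopf solution} is a function $W\in C_w([0,\infty);\cH)\cap L^2(0,\infty;\cV)$ that satisfies \eqref{eq} with test functions in $\cV_2$, and such that
\begin{equation}\label{enin}
\cE(W(s))+2\int_\sigma^s\cD(W)\le\cE(W(\sigma))\quad\text{for all }s\ge\sigma
\end{equation}
holds for $\sigma=0$ and for almost every $\sigma>0$. We call such times $\sigma$ good. These solutions are produced by the usual Galerkin construction, as in \cite{ADFL}, but we do not need this fact. We denote by $\|f\|_\sharp$ the supremum of $\langle f,y^\sharp\rangle$ over $\cD(y)\le1$. For the residual in Proposition \ref{approx} we have
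\begin{equation}\label{rsharp}
\|r\|_\sharp\le C\eps e^{-s/2}.
\end{equation}

\begin{prop}\label{relative}
Let $W$ be a Leray-Hopf solution and let $\sigma$ be a good time. Assume that $Z\in H^1_{loc}([\sigma,\infty);\cV_2)$ satisfies \eqref{coer} with $\lambda=\eps^{-2}$ and $\int_\sigma^\infty\gamma\le L$. Then $w=W-Z$ obeys
\[
\sup_{s\ge\sigma}\cE(w)+\int_\sigma^\infty\cD(w)\le C\Big(\cE(w(\sigma))+\int_\sigma^\infty\|\cF(Z)\|_\sharp^2\Big),
\]
with $C$ depending only on $L$.
\end{prop}

\begin{proof}
By \eqref{tri}, $\pa_sW$ is locally integrable with values in the dual of $\cV_2$. Hence $(W,Z^\sharp)$ is absolutely continuous and can be differentiated by the product rule. We also have
\[
-\langle\cN(W,W),Z^\sharp\rangle-\langle\cN(Z,Z),W^\sharp\rangle=\langle\cN(Z,w)+\cN(w,Z),w^\sharp\rangle.
\]
This follows from \eqref{cancel} when $W\in\cV_2$, and by \eqref{tri} both sides are continuous in $W\in\cV$. We expand $\cE(w)=\cE(W)-2(W,Z^\sharp)+\cE(Z)$ and use \eqref{enin} for the first term. We obtain
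\[
\cE(w(s))+2\int_\sigma^s\langle\cL_Zw+\cF(Z),w^\sharp\rangle\le\cE(w(\sigma)).
\]
We conclude by \eqref{coer} and the inequalities of Young and Gr\"onwall.
\end{proof}

\section{Global Regularity and Convergence to Critical SQG}\label{sec:glob}

In this section we prove Theorem \ref{main}. We take $\kappa=\eps$ and $s_*=\infty$, and constants depend on $M$. Let $W_0=(U_0,B_0)=(\eps u_0,B_0)$ and $\theta_0=\Theta[B_0]$. By \eqref{data} we have $[W_0]_5\le C$, so $\|\theta_0\|_{H^5}\le C$. Let $S$ and $r$ be given by Proposition \ref{approx}. By Proposition \ref{split}, the remainder $w_0=W_0-S(0)$ obeys
\begin{equation}\label{w0}
[w_0]_3\le C,\qquad \|w_0\|_3\le C\eps^{1/2},\qquad \|w_0\|_{*,3}\le C\eps.
\end{equation}
It is not small in $\cV$, and it produces an initial layer.

\smallskip
{\bf Step 1. The initial time derivative.} We claim that
\begin{equation}\label{crude}
\|\cA W_0+\cN(W_0,W_0)\|_3\le C\eps^{-1/2}.
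\end{equation}
The value of this functional at $\Phi$ is $\int_\Omega G_0\cdot\varphi+\int_\Omega E_0\cdot(\na\times\psi)$, where
\[
G_0=-\eps\nu\Delta U_0+U_0\cdot\na U_0-\eps K_0\times B_0,\qquad E_0=K_0+(K_0-U_0)\times B_0.
\]
By \eqref{data}, for $|\alpha|\le3$ we have
\[
|\pa_x^\alpha E_0|+\eps|\na\pa_x^\alpha E_0|+\eps|\pa_x^\alpha G_0|\le C\quad\text{in }\Omega.
\]
We extend $E_0$ by even reflection across each wall and cut it off to $|z|<2\eps$, which preserves these bounds. As $\na\times\psi$ is supported in $\overline\Omega$, the second integral equals $\int(\na\times E_0)\cdot\psi$. Both $G_0$ and $\na\times E_0$, with three horizontal derivatives, are $O(\eps^{-1})$ on a set of measure $O(\eps)$. This proves \eqref{crude}.

\smallskip
{\bf Step 2. The initial layer.} Let $g=r(0)+\cN(w_0,w_0)$. By \eqref{Sbound}, \eqref{w0}, \eqref{alg} and \eqref{null},
\begin{equation}\label{g}
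\|g\|_{*,3}\le C,\qquad \|g\|_{*,2}\le C\eps^{1/2}.
\end{equation}
We solve the linear problem
\begin{equation}\label{layer}
\pa_sZ'+\cL_SZ'=-e^{-s/\eps}g,\qquad Z'(0)=w_0.
\end{equation}
The function $Z'-e^{-s/\eps}w_0$ has zero initial data and force
\[
f=e^{-s/\eps}\big(\eps^{-1}w_0-\cL_{S(s)}w_0-g\big).
\]
By \eqref{Sbound}, \eqref{w0} and \eqref{g}, we have $\|f\|_{*,3}+\eps\|\pa_sf\|_{*,3}\le Ce^{-s/\eps}$, so $\|f\|_{Y_3}\le C\eps^{1/2}$. By the choice of $g$,
\[
f(0)=\eps^{-1}w_0-\pa_sS(0)-\cA W_0-\cN(W_0,W_0),
\]
and \eqref{crude} gives $\eps\|f(0)\|_3\le C\eps^{1/2}$. For small $\eps$, Proposition \ref{coercive}(3) and \eqref{Sbound} show that $S$ satisfies the assumptions of Proposition \ref{linear} with $m=3$, and with $\lambda$ and $L$ depending only on $M$ and $\nu$. Therefore \eqref{layer} has a solution, and in view of \eqref{w0} and \eqref{sup},
\begin{equation}\label{layerbound}
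\sup_s\big(\|Z'\|_3+\eps\|\pa_sZ'\|_3\big)+\|Z'\|_{X_3}\le C\eps^{1/2},\qquad \sup_s[Z']_3\le C.
\end{equation}

\smallskip
{\bf Step 3. The residual.} Let $Z=S+Z'$. Then $Z(0)=W_0$, and by \eqref{expand},
\[
\cF(Z)=r+\cN(Z',Z')-e^{-s/\eps}g.
\]
This vanishes at $s=0$. We apply \eqref{null} to the pairs $(Z',Z')$, $(\eps\pa_sZ',Z')$ and $(Z',\eps\pa_sZ')$. By \eqref{layerbound},
\[
\|\cN(Z',Z')\|_{*,2}+\eps\|\pa_s\cN(Z',Z')\|_{*,2}\le C\eps^{1/2}\big([Z']_3+\eps[\pa_sZ']_3\big).
\]
Together with \eqref{layerbound}, \eqref{Sbound} and \eqref{g}, this gives
\begin{equation}\label{smallres}
\|\cF(Z)\|_{Y_2}\le C\eps.
\end{equation}

\smallskip
{\bf Step 4. Conclusion.} By \eqref{Sbound} and \eqref{layerbound},
\[
\sup_s[Z]_2+\eps\int_0^\infty[\pa_sZ]_2^2\,ds+\int_0^\infty\big(\|\theta\|_{H^3}+\eps^{-1}[Z']_2^4\big)ds\le C.
\]
By Proposition \ref{coercive}(3), for small $\eps$ we may apply Proposition \ref{nonlinear} at $Z$, with $L$ independent of $\eps$. By \eqref{smallres}, the force $-\cF(Z)$ meets its smallness condition as soon as $C\eps\le c_1\eps^{1/2}$. We obtain $Z''$ with $Z''(0)=0$ and
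\begin{equation}\label{corr}
\sup_s\|Z''\|_2+\|Z''\|_{X_2}\le C\eps,\qquad \sup_s[Z'']_2\le C\eps^{1/2},
\end{equation}
such that $W=S+Z'+Z''\in H^1(0,\infty;\cV_2)$ solves \eqref{eq} with initial data $W_0$.

The solution $W$ is smooth for $s>0$ by Proposition \ref{smooth}, and it is a Leray-Hopf solution by \eqref{cancel}. For small $\eps$, Proposition \ref{coercive}(3) applies to $W$ with $\lambda=\eps^{-2}$. Proposition \ref{relative} then shows that every Leray-Hopf solution with initial data $W_0$ equals $W$. The bound $\eps|u|+|B|\le C$ follows from $[W]_2\le C$ and \eqref{trace}. Finally, $\|W-S\|_2\le C\eps^{1/2}$ by \eqref{layerbound} and \eqref{corr}. Using \eqref{vert} with $m=3/2$, and then \eqref{sheet} and \eqref{mu}, we obtain
\[
\sup_{|z|\le\eps}\|B^3-\theta\|_{H^{3/2}}\le C\|W-S\|_2+C\eps\|\theta\|_{H^{5/2}}\le C\eps^{1/2}.
\]
This proves \eqref{rate} and completes the proof of Theorem \ref{main}. \qed

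\begin{rem}
In this regime a strong field cannot produce fast decay of the magnetic energy. Assume $\theta_0\ne0$. Solutions of \eqref{sqg} obey
\[
\frac d{ds}\|\Lambda^{-1/2}\theta\|_{L^2}^2=-2\|\theta\|_{L^2}^2,\qquad \frac d{ds}\|\theta\|_{L^2}^2=-2\|\Lambda^{1/2}\theta\|_{L^2}^2.
\]
By the Cauchy-Schwarz inequality, $\omega(s)=\|\theta\|_{L^2}^2/\|\Lambda^{-1/2}\theta\|_{L^2}^2$ is nonincreasing. It follows from \eqref{rate}, \eqref{sheeten} and \eqref{mu} that
\[
\|B(t)\|^2\ge e^{-2\omega(0)t/\eps}\|B_0\|^2-C\eps^{1/2}.
\]
The rate $\omega(0)$ does not change when $B_0$ is multiplied by a constant.
\end{rem}

\section{Convergence of Weak Solutions}\label{sec:lim}

In this section we prove Theorem \ref{weaklim}. The Maxwell stress takes the place of the commutator used to construct weak solutions of SQG in \cite{Re,Ma}. We use the time $s$ and omit the superscript $\eps$ on $U$ and $B$. By \eqref{enin},
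\[
\sup_s\|B\|^2+\int_0^\infty\big(\eps^{-2}[U]^2+[B]^2\big)ds\le C.
\]
By Proposition \ref{split}, $\theta^\eps$ is bounded in $L^2(0,\infty;L^2)$, and
\begin{equation}\label{close}
\int_0^\infty\|B-\cB[\theta^\eps]\|^2ds\le C\eps.
\end{equation}
We pass to a subsequence that converges weakly to some $\theta$.

Let $\chi(x)$ be smooth with mean zero. We test \eqref{eq} with $(0,\cB[\chi])$. Using \eqref{Theta} and the identity \eqref{maxwell}, we obtain
\begin{equation}\label{tested}
\frac d{ds}(B,\cB[\chi])+2\int_{\TT^2}\theta^\eps\chi+\int B^h\otimes B^h:\na_xR^\perp\chi=\int_\Omega(U\times B)\cdot(\na\times\cB[\chi]).
\end{equation}
The right hand side is bounded by $C_\chi[U][B]$, so it tends to zero in $L^1(0,\infty)$. Hence $(B,\cB[\chi])$ is bounded in $W^{1,1}$ on bounded intervals, and it is relatively compact in $L^2_{loc}([0,\infty))$. By \eqref{close}, \eqref{sheeten} and \eqref{mu}, it differs from $2\int_{\TT^2}\theta^\eps\Lambda^{-1}\chi$ by a term that tends to zero in $L^2(0,\infty)$. Thus each Fourier coefficient of $\theta^\eps$ converges strongly in $L^2_{loc}([0,\infty))$. With the bound in $L^2(0,\infty;L^2)$, this gives strong convergence in $L^2_{loc}([0,\infty);H^{-1/2})$.

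By \eqref{sheeten}, $\|\cB[\theta^\eps-\theta]\|^2\le2\|\Lambda^{-1/2}(\theta^\eps-\theta)\|_{L^2}^2$. In view of \eqref{close}, we may therefore replace $B$ by $\cB[\theta]$ in the quadratic term of \eqref{tested}, with an error that tends to zero in $L^1_{loc}$. By \eqref{maxwell}, \eqref{cross} and dominated convergence,
\[
\int\cB[\theta]^h\otimes\cB[\theta]^h:\na_xR^\perp\chi=-\frac1\eps\int_\Omega(\mu\theta)\,R^\perp\theta\cdot R\chi\ \longrightarrow\ -2\int_{\TT^2}\theta\,R^\perp\theta\cdot R\chi
\]
in $L^1(0,\infty)$. The limit of \eqref{tested} is twice the equation \eqref{sqg} tested with $\Lambda^{-1}\chi$. Constant test functions give a trivial identity, because $\theta$ has mean zero. \qed

\section{Regularity of Weak Solutions}\label{sec:reg}

In this section we prove Theorem \ref{weakreg}. We take $\kappa=1$ and $s_*=\infty$, and we may assume $\tau\le1$. Let $W$ be the weak solution, and let $S$ and $r$ be given by Proposition \ref{approx}. For small $\eps$, Proposition \ref{coercive}(3) shows that Proposition \ref{relative} applies, with a constant depending only on $M$ and $\nu$, to every $Z\in H^1_{loc}([\sigma,\infty);\cV_2)$ such that
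\begin{equation}\label{near}
\sup_s[Z-S]_2\le c_0.
\end{equation}
The choice $Z=S$ and \eqref{rsharp} give \eqref{weakrate}.

\smallskip
{\bf Step 1. Forced solutions.} We fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $(-\infty,0]$ and $\zeta=0$ on $[1,\infty)$. Let $g\in Y_2$ with $g(0)=0$. We apply Proposition \ref{nonlinear} at $S$, with the force $g-(1-\zeta(2s/\tau))r$, which vanishes at $s=0$. There exists $c_2>0$, depending only on $M$ and $\nu$, such that for $\|g\|_{Y_2}\le c_2$ and small $\eps$ we obtain a function $Z[g]$ with
\begin{equation}\label{forced}
\cF(Z[g])=\zeta(2s/\tau)\,r+g,\qquad Z[g](0)=S(0),\qquad \|Z[g]-S\|_{X_2}\le\frac{c_0}2.
\end{equation}
By \eqref{sup}, $\sup_s[Z[g]-S]_2\le c_0/2$.

Let $s_n=\tau(1-2^{-n-1})$. We construct forces $g_n$ supported in $[s_{n-1},s_n]$, $n\ge1$, such that $Z_n=Z[g_1+\dots+g_n]$ satisfies
\begin{equation}\label{induct}
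\sup_{s\ge s_n}\cE(W-Z_n)+\int_{s_n}^\infty\cD(W-Z_n)\le\delta_n^2,\qquad \delta_n=2^{-4n}\delta_0,
\end{equation}
and
\begin{equation}\label{gn}
\|g_n\|_{Y_2}\le C_22^{-n/2}\delta_0.
\end{equation}
Here $C_2$ depends only on $M,\tau,\nu$. By Proposition \ref{relative} and \eqref{rsharp}, the bound \eqref{induct} holds for $Z_0=Z[0]$ with $\delta_0=C(d+\eps)$. We can make $\delta_0$ as small as needed by decreasing $\delta$ and $\eps_0$.

\smallskip
{\bf Step 2. One correction.} Assume that $Z_n$ has been constructed, and let $h=(s_{n+1}-s_n)/2=\tau2^{-n-3}$. By \eqref{induct}, there is a good time $\sigma\in(s_n,s_n+h)$ at which $w=W(\sigma)-Z_n(\sigma)$ obeys
\[
\cE(w)\le\delta_n^2,\qquad \cD(w)\le\delta_n^2/h.
\]
Let $\ell=ah$, where $a\in(0,1)$ is chosen below. Let $F\in\cV$ be the part of $w$ with horizontal frequencies $|k|\le1/\ell$. By \eqref{trace},
\begin{equation}\label{F}
\cE(w-F)\le C\ell\,\cD(w)\le Ca\delta_n^2,\qquad \|F\|_2\le C\ell^{-2}\delta_n,\qquad [F]_2\le C\ell^{-5/2}\delta_n.
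\end{equation}
We set $\eta(s)=\zeta((s-\sigma)/\ell)$ and $g_{n+1}=-\eta'F$. Then
\[
\|g_{n+1}\|_{Y_2}\le C\ell^{-3/2}\|F\|_2\le C\ell^{-7/2}\delta_n\le C(a\tau)^{-7/2}2^{-n/2}\delta_0,
\]
which is \eqref{gn}. If $\delta_0$ is small, depending on $a,\tau,M,\nu$ but not on $n$, then the sum of the norms of the forces is at most $c_2$, and $[F]_2\le c_0/2$. In particular $Z_{n+1}$ is defined, and it equals $Z_n$ on $[0,\sigma]$.

For $s\ge\sigma$ we compare $W$ with $\widetilde Z=Z_{n+1}+\eta F$. This function satisfies \eqref{near}, and $W(\sigma)-\widetilde Z(\sigma)=w-F$. By \eqref{expand} and \eqref{forced},
\[
\cF(\widetilde Z)=g_{n+1}+\eta'F+\eta\cL_{Z_{n+1}}F+\eta^2\cN(F,F)=\eta\,\cL_{Z_{n+1}+\eta F/2}F.
\]
Proposition \ref{coercive}(1) gives
\[
\int_\sigma^\infty\|\cF(\widetilde Z)\|_\sharp^2\le C\ell\,\cD(F)\le Ca\delta_n^2.
\]
By Proposition \ref{relative} and \eqref{F},
\[
\sup_{s\ge\sigma}\cE(W-\widetilde Z)+\int_\sigma^\infty\cD(W-\widetilde Z)\le C_3a\delta_n^2,
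\]
where $C_3$ depends only on $M$ and $\nu$. We choose $a$ so that $C_3a\le2^{-8}$. Because $\widetilde Z=Z_{n+1}$ for $s\ge s_{n+1}$, we obtain \eqref{induct} for $n+1$.

\smallskip
{\bf Step 3. The limit.} All the times $s_n$ are smaller than $\tau$. By \eqref{induct}, $Z_n(s)$ converges to $W(s)$ in $\cH$, uniformly for $s\ge\tau$. By \eqref{forced}, $Z_n$ is bounded in $H^1(0,\infty;\cV_2)$. Therefore $W\in H^1(\tau,\infty;\cV_2)$, and $W$ is smooth for $s>\tau$ by Proposition \ref{smooth}. \qed

\appendix

\section{Proof of Proposition \ref{linear}}\label{A1}

The form $[\,\cdot\,]^2$ defines a positive selfadjoint operator in $\cH$. Let $P_n$ be its spectral projection on $[0,n]$. It is a contraction in $\cH$, in $\cV$ and in the dual of $\cV$, and it commutes with horizontal derivatives and with $w\mapsto w^\lambda$. By \eqref{trace}, its range contains only finitely many horizontal frequencies. Let $w$ solve the linear differential equation
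\begin{equation}\label{gal}
\pa_sw+P_n\cL_Zw=P_nf,\qquad w(0)=0,
\end{equation}
in $P_n\cH$. We derive bounds independent of $n$. Integrals and suprema in time are over an arbitrary bounded interval $(0,s_1)$ with $s_1\le s_*$, on which all the norms below are finite.

\smallskip
{\bf Step 1. $L^2$ bounds.} Let $y$ take values in $P_n\cH$ and solve $\pa_sy+P_n\cL_Zy=P_ng$. We test with $y^\lambda$ and use \eqref{coer} to obtain
\[
\frac d{ds}\cE_\lambda(y)+\cD_\lambda(y)\le2\gamma\,\cE_\lambda(y)+2\lambda\|g\|_*[y].
\]
By Gr\"onwall's inequality,
\begin{equation}\label{basic}
\sup_s\|y\|^2+\int[y]^2ds\le C\Big(\|y(0)\|^2+\int\|g\|_*^2\,ds\Big).
\end{equation}

\smallskip
{\bf Step 2. Horizontal derivatives.} For $|\alpha|\le m$, the function $\pa_x^\alpha y$ solves the same equation with force
\[
\pa_x^\alpha g-\sum_{0\ne\beta\le\alpha}\binom\alpha\beta\Big(\cN(\pa_x^\beta Z,\pa_x^{\alpha-\beta}y)+\cN(\pa_x^{\alpha-\beta}y,\pa_x^\beta Z)\Big).
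\]
We apply \eqref{tri} with the index $m-|\beta|$ on the derivative of $Z$, the index $|\beta|-\frac12$ on the derivative of $y$, and $c=0$. The sum is bounded in $\|\cdot\|_*$ by $C[Z]_m[y]_{m-1/2}$. We apply \eqref{basic} to each $\pa_x^\alpha y$ and interpolate $[y]_{m-1/2}$ between $[y]_m$ and $[y]$. Absorbing the first and using \eqref{basic} for the second, we obtain
\begin{equation}\label{basicm}
\sup_s\|y\|_m^2+\int[y]_m^2\,ds\le C\Big(\|y(0)\|_m^2+\int\|g\|_{*,m}^2\,ds\Big).
\end{equation}
In particular, $\sup_s\|w\|_m^2+\int[w]_m^2\,ds\le C\|f\|_{Y_m}^2$.

\smallskip
{\bf Step 3. The time derivative.} The function $y=\kappa\pa_sw$ has initial data $\kappa P_nf(0)$ and force
\[
g=\kappa\pa_sf-\kappa\cN(\pa_sZ,w)-\kappa\cN(w,\pa_sZ).
\]
By \eqref{alg}, \eqref{adm}, \eqref{sup} and Step 2,
\[
\int\|g\|_{*,m}^2\,ds\le C\|f\|_{Y_m}^2+C\kappa\sup_s[w]_m^2\le C\|f\|_{Y_m}^2+C\|f\|_{Y_m}\Big(\int[y]_m^2\,ds\Big)^{1/2}.
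\]
We insert this in \eqref{basicm} and absorb the last factor. This proves the estimate of the proposition for \eqref{gal}.

\smallskip
{\bf Step 4. Convergence and uniqueness.} A subsequence converges weakly in $X_m$ as $n\to\infty$, and the limit obeys the same estimate. It solves the equation because $P_n\Phi\to\Phi$ in $\cV$ for every $\Phi\in\cV$. Uniqueness follows from the computation of Step 1 without $P_n$. \qed

\section{Proof of Proposition \ref{smooth}}\label{A2}

Here $\eps$ is fixed and $\kappa=1$. By Proposition \ref{coercive}(2), on a bounded time interval $I'$ Proposition \ref{linear} applies with $\lambda=1$ to every $Z\in H^1(I';\cV_m)$, $m\ge2$, uniformly on bounded sets.

\smallskip
{\bf Step 1. Horizontal and time derivatives.} Let $W_h$ be the translate of $W$ by $h$ in one of the variables $x_1,x_2,s$. Let $d_h=(W_h-W)/h$ and $Z_h=(W_h+W)/2$. Then
\begin{equation}\label{dq}
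\pa_sd_h+\cL_{Z_h}d_h=0.
\end{equation}
Let $\eta\in C_c^\infty(I)$, and assume $W\in H^1_{loc}(I;\cV_m)$. The function $\eta d_h$ solves \eqref{dq} with force $\eta'd_h$ and zero initial data. By \eqref{trace} and duality, $\|\na_xy\|_{*,m}\le C[y]_m$. Hence, for horizontal translations, the force is bounded in $Y_m$ uniformly in $h$. Proposition \ref{linear} gives $W\in H^1_{loc}(I;\cV_{m+1})$, and by induction this holds for every $m$.

Assume now that $W\in H^n_{loc}(I;\cV_m)$ with $n\ge1$, and translate in time. By \eqref{eq} and \eqref{alg}, $\pa_s^nW$ belongs locally to $Y_m$. The function $\eta\pa_s^{n-1}d_h$ solves \eqref{dq} with force
\[
\eta'\pa_s^{n-1}d_h-\eta\sum_{i=1}^{n-1}\binom{n-1}i\Big(\cN(\pa_s^iZ_h,\pa_s^{n-1-i}d_h)+\cN(\pa_s^{n-1-i}d_h,\pa_s^iZ_h)\Big).
\]
Each argument of $\cN$ is bounded in $H^1_{loc}(I;\cV_m)$, so the force is bounded in $Y_m$. Thus $W\in H^{n+1}_{loc}(I;\cV_m)$, and this holds for all $n$ and $m$.

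\smallskip
{\bf Step 2. Vertical derivatives.} Let $\cC^n$ be the class of functions on $\Omega\times I$ all of whose derivatives in $(x,s)$ belong to $L^2_{loc}(I;H^n(\Omega))$. For $n\ge1$, it is stable under composition with smooth functions, and multiplication by its elements preserves $\cC^l$ for $l\le n$. By Step 1, $U,B\in\cC^1$. Assume that $U,B\in\cC^n$.

The velocity solves a Stokes problem in $\Omega$ with Dirichlet conditions and with force $\eps K\times B-U\cdot\na U-\pa_sU\in\cC^{n-1}$. Regularity for the Stokes problem \cite{T}, applied to each derivative in $(x,s)$, gives $U\in\cC^{n+1}$.

The electric field $E=K+(K-U)\times B$ belongs to $\cC^{n-1}$, and $\na\times E=-\pa_sB$ in $\Omega$. The horizontal part of this equation reads
\[
(\pa_zE^h-\na_xE^3)^\perp=-\pa_sB^h,
\]
so $E^h\in\cC^n$. Also $K^3=\eps\na_x^\perp\cdot B^h\in\cC^n$. By \eqref{cross},
\[
K^h-B^3(K^h)^\perp=E^h-K^3(B^h)^\perp+(U\times B)^h\in\cC^n.
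\]
For every real $q$, the map $a\mapsto a-qa^\perp$ has the inverse $a\mapsto(a+qa^\perp)/(1+q^2)$. Therefore $K^h\in\cC^n$. Finally,
\[
\pa_zB^h=\na_xB^3-\eps^{-1}(K^h)^\perp,\qquad \pa_zB^3=-\na_x\cdot B^h,
\]
so $B\in\cC^{n+1}$. By induction, $W\in C^\infty(\overline\Omega\times I)$. \qed

\end{document}
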